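\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\fu}{{\mathfrak{u}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\cY}{{\mathcal{Y}}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Characters and coadjoint orbits of Sylow $p$-subgroups]{On the characters and the coadjoint orbits of the Sylow $p$-subgroups of classical Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

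\begin{abstract}
Let $U$ be a Sylow $p$-subgroup of a classical Chevalley group over $\F_q$, where $q=p^a$. For large $p$ the orbit method attaches to each coadjoint orbit $\cO$ of $U$ an irreducible character of degree $|\cO|^{1/2}$. In small characteristic Kirillov's formula for the character values is known to fail, but it was conceivable that the correspondence and its degree formula survive. We prove that no natural correspondence of this kind exists once the rank exceeds a bound depending only on $p$. Characters and orbits both fall into families indexed by antichains of positive roots, and in some family the character degrees are not the square roots of the orbit sizes. For the unitriangular groups we show that every bijection which respects these families, or which commutes with the diagonal automorphisms when $q>2$, misses the degree of some character by a factor that is exponential in the rank.
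\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p$ be a prime, let $q=p^a$ and let $U$ be a Sylow $p$-subgroup of an untwisted Chevalley group over $\F_q$, with Lie algebra $\fu$. We write $\Irr(U)$ for the set of complex irreducible characters of $U$ and $\Orb(U)$ for the set of coadjoint orbits, that is, of $U$-orbits on $\fu^*$. In type $A_{n-1}$ the group $U$ is the group $U_n$ of upper unitriangular $n\times n$ matrices, and its Lie algebra is denoted by $\fu_n$.

There are two general approaches to $\Irr(U)$. The first, followed by Himstedt, Le and Magaard \cite{HLM}, sorts the characters by the root subgroups in their kernels and constructs them by Clifford theory. It makes sense for small primes. The second is the orbit method. When $p$ is at least the Coxeter number there is a bijection $\cO\mapsto\chi_\cO$ from $\Orb(U)$ to $\Irr(U)$ with
\begin{equation}\label{eq:deg}
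\chi_\cO(1)=|\cO|^{1/2},
\end{equation}
see Kazhdan \cite{Kaz}. This reduces the count of the characters of each degree to linear algebra, and it underlies the counts of Goodwin, Mosch and R\"ohrle \cite{GMR}, of Ignatev and Petukhov \cite{IP} and of Ignatev and Venchakov \cite{IV}. The question of this paper is whether the restriction on $p$ can be removed.

Kirillov \cite{Kir} conjectured that for $U_n$ it can, and proposed a formula for $\chi_\cO$. The formula is false. Isaacs and Karagueuzian \cite{IK} found that $U_{13}$ has non-real characters for $q=2$, and Marberg \cite{Mar1}, \cite{Mar2} showed that for every $q$ the formula gives the irreducible characters only if $n\le12$. These results concern character values and leave \eqref{eq:deg} untouched. There were reasons to expect \eqref{eq:deg} in general. The degrees of $U_n$ are powers of $q$ by a theorem of Isaacs \cite{Isa95}, the sets $\Irr(U_n)$ and $\Orb(U_n)$ have the same size, and type $A$ has no bad primes.

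Isaacs' \emph{fake degree conjecture} asserts that a bijection satisfying \eqref{eq:deg} exists for every algebra group $1+J$. It was refuted by Jaikin-Zapirain \cite{Jai} for $p=2$, and by Garc\'{\i}a-Rodr\'{\i}guez, Jaikin-Zapirain and Jezernik \cite{GJJ} for all $p$. Their examples are unit groups of modular group algebras. To our knowledge, no obstruction to \eqref{eq:deg} was known for the unitriangular groups.

To state our results we recall the families of \cite{HLM}. The \emph{root kernel} of $\chi\in\Irr(U)$ is the set of positive roots whose root subgroups lie in the kernel of $\chi$. Similarly, the root kernel of an orbit $\cO$ is the set of positive roots on whose root spaces all elements of $\cO$ vanish. For an antichain $\Sigma$ in the poset of positive roots let $w(\Sigma)$ be the set of roots lying below some element of $\Sigma$, including $\Sigma$ itself. Let $\Irr(U)_\Sigma$ and $\Orb(U)_\Sigma$ consist of the characters and the orbits whose root kernel is the complement of $w(\Sigma)$. In type $A$ these families partition $\Irr(U)$ and $\Orb(U)$.

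\begin{thm}\label{thm:families}
For every prime $p$ there is an integer $n_0$ with the following property. Let $q$ be a power of $p$, let $n\ge n_0$, and let $U$ be of type $A_{n-1}$, $B_n$, $C_n$ or $D_n$. Then there are an antichain $\Sigma$ and an integer $e$ such that
\[
|\{\chi\in\Irr(U)_\Sigma\mid\chi(1)=q^e\}|\ \ne\ |\{\cO\in\Orb(U)_\Sigma\mid |\cO|=q^{2e}\}|.
\]
Moreover, the fake degree conjecture fails for the quotient of $U_n$ by some normal pattern subgroup.
\end{thm}

For large $p$ the orbit method preserves root kernels and commutes with automorphisms. The next theorem shows that for small $p$ each of these properties excludes \eqref{eq:deg}, even as an approximation. Let $T$ be the group of invertible diagonal matrices over $\F_q$, acting on $U_n$ by conjugation.

\begin{thm}\label{thm:natural}
Let $p$ and $n_0$ be as in Theorem~\ref{thm:families}. For every power $q$ of $p$ there is a constant $c>0$ with the following property. Let $n\ge n_0$ and let $\cO\mapsto\chi_\cO$ be a bijection from $\Orb(U_n)$ to $\Irr(U_n)$. Suppose that one of the following holds:
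\begin{enumerate}
\item[(a)] the bijection preserves root kernels;
\item[(b)] $q>2$ and the bijection commutes with the action of $T$.
\end{enumerate}
Then there is an orbit $\cO$ with
\[
\bigl|\log_q\chi_\cO(1)-\tfrac12\log_q|\cO|\bigr|\ \ge\ cn .
\]
\end{thm}

Bijections of both kinds exist, see Remark~\ref{rem:exist}. The two theorems are deduced from a statement about a very restricted class of pattern subgroups.

\begin{thm}\label{thm:pattern}
For every prime $p$ there is an integer $m_0$ such that, for every power $q$ of $p$, the fake degree conjecture fails for $U_m\cap\sigma^{-1}U_m\sigma$ for some $m\le m_0$ and some permutation matrix $\sigma$.
\end{thm}

One question is not settled here. We do not prove that the two multisets $\{\chi(1)\mid\chi\in\Irr(U_n)\}$ and $\{|\cO|^{1/2}\mid\cO\in\Orb(U_n)\}$ differ, since the discrepancies of different families might cancel. What we prove is that an equality of these multisets could not come from a correspondence that respects kernels or, for $q>2$, automorphisms. Our bound $n_0$ is very large, and we obtain nothing for the exceptional types.

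The arithmetic input is the theorem of \cite{GJJ}. It is known that complicated groups occur in the Clifford theory of pattern groups, by Halasi and P\'alfy \cite{HP}, and that pattern groups occur in that of $U_n$, by Pak and Soffer \cite{PS}. As stressed in \cite{PS}, such an occurrence does not by itself contradict a counting formula, because it supplies one term of a large sum. Our work consists in isolating one term. We adjoin auxiliary coordinates, in large numbers, in such a way that the degree of a character records the ranks of certain linear maps. Unwanted interactions with the new coordinates are removed by a congruence coming from a Singer cycle. The idea of recovering rank conditions from a count by varying multiplicities is borrowed from Belkale and Brosnan \cite{BB}, and the configuration of subspaces that we finally single out is a form of the geometry of Dowling \cite{Dow}.

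Section~\ref{sec:nota} contains the notation and a reduction lemma that applies equally to characters and to orbits. Theorem~\ref{thm:pattern} is proved in Section~\ref{sec:pattern}. In Section~\ref{sec:antichain} we show that the characters of every group $U_m\cap\sigma^{-1}U_m\sigma$ describe a whole family $\Irr(U_n)_\Sigma$. Section~\ref{sec:diag} treats the diagonal automorphisms, and Section~\ref{sec:proofs} completes the proofs.

\section{Notation and a reduction lemma}\label{sec:nota}

\subsection{Character theoretic setting}
By an algebra we mean a finite-dimensional nilpotent associative $\F_q$-algebra $J$. The group $1+J$ acts on $J$ by conjugation, and $\Orb(J)$ is the set of its orbits on $J^*$. The stabilizer of $f\in J^*$ is $1+R$, where $R$ is the radical of the alternating form $f(xy-yx)$. Hence every orbit $\cO$ has size $q^{2e(\cO)}$ for an integer $e(\cO)$. By \cite{Isa95} every $\chi\in\Irr(1+J)$ has degree $q^{e(\chi)}$ for an integer $e(\chi)$.

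Let $t$ be an indeterminate and put $u:=t/q$. For a set $\cX$ of characters or of orbits we write $\cX(t):=\sum_{x\in\cX}t^{e(x)}$. We define
\[
\Delta(J):=\Irr(1+J)(t)-\Orb(J)(t).
\]
Thus the fake degree conjecture holds for $1+J$ if and only if $\Delta(J)=0$. The degree of $\Delta(J)$ is at most $\dim J$, and its coefficients have absolute value at most $q^{\dim J}$. If a group $S$ acts on $J$ by algebra automorphisms, then $\Delta^S(J)$ is defined in the same way, using only the characters and orbits fixed by $S$. Fixed points are denoted by a superscript.

A \emph{splitting} of $J$ is a vector space decomposition $J=A\oplus V$, where $A$ is a subalgebra and $V$ is an ideal with $V^2=0$. For $\nu\in V^*$ we then set
\[
A_\nu:=\{a\in A\mid \nu(av)=\nu(va)\text{ for all }v\in V\},\qquad c(\nu):=\dim A-\dim A_\nu .
\]
Fix a non-trivial additive character $\psi$ of $\F_q$. We say that a character of $1+J$ \emph{lies over} $\nu$ if its restriction to $1+V$ contains $1+v\mapsto\psi(\nu(v))$. An orbit lies over $\nu$ if it contains an extension of $\nu$. The following lemma is the method of little groups, together with its counterpart for orbits.

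\begin{lem}\label{la:red}
Let $J=A\oplus V$ be a splitting and let $\nu\in V^*$.
\begin{enumerate}
\item[(a)] $A_\nu$ is a subalgebra, and $1+A_\nu$ is the stabilizer of $\nu$ in $1+A$.
\item[(b)] There are bijections from $\Irr(1+A_\nu)$ to the set of irreducible characters of $1+J$ over $\nu$, and from $\Orb(A_\nu)$ to the set of orbits over $\nu$. Both increase $e$ by $c(\nu)$. They commute with the automorphisms of $J$ that preserve $A$, $V$ and $\nu$. If $Z\subseteq A$ is a subspace with $JZ=ZJ=0$, they preserve the property of being trivial on $1+Z$, respectively of vanishing on $Z$.
\item[(c)] $\Delta(J)=\sum_{\nu\in V^*}u^{c(\nu)}\Delta(A_\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Replacing $v$ by $gv$ shows that $g\in1+A$ fixes $\nu$ if and only if $\nu(vg)=\nu(gv)$ for all $v$. So the stabilizer is $1+A_\nu$. Since this is a group and $A_\nu$ is a subspace, $A_\nu$ is closed under multiplication.

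(b) The group $1+J$ is the semidirect product of the abelian normal subgroup $1+V$ and $1+A$. For characters, the bijection sends $\theta$ to the character induced from $\theta\cdot(\psi\circ\nu)$ on $(1+A_\nu)(1+V)$. This subgroup has index $q^{c(\nu)}$.

The orbits over $\nu$ correspond to the orbits of $(1+A_\nu)(1+V)$ on the set of extensions of $\nu$ to $J$, which we identify with $A^*$. The element $1+v$ translates this set by the form $a\mapsto\pm\nu(av-va)$. These forms make up the annihilator of $A_\nu$, which has $q^{c(\nu)}$ elements. Hence restriction to $A_\nu$ gives a bijection with $\Orb(A_\nu)$. As $\nu$ has $q^{c(\nu)}$ conjugates, the sizes of corresponding orbits differ by the factor $q^{2c(\nu)}$. The remaining assertions are clear from the two constructions, because $Z\subseteq A_\nu$ and $1+Z$ is central.

(c) Sum (b) over the orbits of $1+A$ on $V^*$. The orbit of $\nu$ has size $q^{c(\nu)}$.
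\end{proof}

\subsection{Congruences}
Congruences are taken in the ring $\Z[1/q][t,t^{-1}]$.

\begin{lem}\label{la:cong}
Let a finite group $E$ act on $J$ by automorphisms that preserve a splitting $J=A\oplus V$. Suppose that every element of $V^*$ which is not fixed by $E$ has trivial stabilizer. Then
\[
\Delta(J)\equiv\sum_{\nu\in(V^*)^E}u^{c(\nu)}\Delta(A_\nu)\pmod{|E|}.
\]
In particular $\Delta(J)\equiv\Delta(A)$ if $(V^*)^E=0$.
\end{lem}

\begin{proof}
The summand in Lemma~\ref{la:red}(c) is constant on the orbits of $E$.
\end{proof}

We apply this to $E=D^\times$, where $D=\F_{q^d}$. The hypothesis holds whenever $V$ is a direct sum of trivial modules and of copies of $D$ and $D^*$. We put $[d]:=(q^d-1)/(q-1)$.

For a positive integer $C$, call a Laurent polynomial $f$ \emph{$C$-bounded} if its exponents lie in $[-C,C]$ and the coefficients of $q^Cf$ are integers of absolute value at most $q^{2C}$.

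\begin{lem}\label{la:sep}
Let $f_k$, $k\in\Z$, be $C$-bounded and almost all zero, and let $d>2C+1$. If $\sum_ku^{dk}f_k\equiv0\pmod{[d]}$, then $f_k=0$ for all $k$.
\end{lem}

\begin{proof}
No two of the terms $u^{dk}f_k$ have a power of $t$ in common. So the coefficients of each $q^Cf_k$ are divisible by $[d]$, which is prime to $q$ and exceeds $q^{2C}$.
\end{proof}

\subsection{Coprime actions}
We use the following results of Glauberman, see \cite[Chapter~13]{Isa76}. Let an abelian $p'$-group $S$ act on a $p$-group $G$. If $G\rtimes S$ acts on a set on which $G$ is transitive, then $S$ has a fixed point, and $G^S$ is transitive on the fixed points. The number of $S$-invariant irreducible characters of $G$ is $|\Irr(G^S)|$.

\begin{lem}\label{la:coprime}
Let $S$ be an abelian $p'$-group acting on $J$ by automorphisms.
\begin{enumerate}
\item[(a)] If $S$ preserves a splitting $J=A\oplus V$, then $\Delta^S(J)=\sum_\nu t^{c(\nu)}\Delta^S(A_\nu)$, where $\nu$ runs over representatives of the orbits of $1+A^S$ on $(V^*)^S$.
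\item[(b)] If $M$ is an $S$-stable ideal with $M^S=0$, then all characters and orbits fixed by $S$ are inflated from $J/M$. In particular $\Delta^S(J)=\Delta^S(J/M)$.
\item[(c)] If $S'\le S$ and $J^{S'}=J^S$, then $\Delta^{S'}(J)=\Delta^S(J)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The $S$-stable orbits of $1+A$ on $V^*$ correspond to the orbits of $1+A^S$ on $(V^*)^S$. Now apply Lemma~\ref{la:red}(b).

(b) The restriction of an invariant character to $1+M$ has an invariant constituent, and the only invariant irreducible character of $1+M$ is the trivial one. A stable orbit contains a fixed linear form, and such a form vanishes on $M$.

(c) The $S$-invariant characters are among the $S'$-invariant ones, and there are equally many of both. Also $(J^*)^{S'}=(J^*)^S$, since these spaces have the same dimension. An orbit is stable under either group if and only if it meets this space.
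\end{proof}

\section{Pattern subgroups}\label{sec:pattern}

For a finite poset $(P,\prec)$ let $\fu_P$ be the span of the matrix units $e_{xy}$ with $x\prec y$. The groups $1+\fu_P$ are the pattern subgroups of the unitriangular groups. For a permutation $\sigma$ of $\{1,\dots,m\}$ let $P_\sigma$ be the poset on this set in which
\[
x\prec y\quad\Longleftrightarrow\quad x<y\ \text{ and }\ \sigma(x)<\sigma(y).
\]
Then $1+\fu_{P_\sigma}=U_m\cap\sigma^{-1}U_m\sigma$. A poset isomorphic to some $P_\sigma$ is called a \emph{permutation poset}. Chains and antichains are permutation posets. Taking skew and direct sums of permutations shows that the class is closed under disjoint unions and under ordinal sums, in which one poset is placed entirely below another.

\begin{defn}
We say that $H(m,q)$ holds if $\Delta(\fu_P)=0$ over $\F_q$ for all permutation posets $P$ with at most $m$ elements.
\end{defn}

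We have to show that $H(m,q)$ is false for some $m$ depending only on $p$.

\subsection{Sums over flags}
A \emph{flag} $F$ in an $\F_q$-space $W$ is a sequence of subspaces $0=F_0\subseteq F_1\subseteq\dots\subseteq F_l=W$. Its \emph{type} is the sequence of their dimensions. The algebra
\[
\fu(F):=\{a\in\End(W)\mid aF_j\subseteq F_{j-1}\text{ for }1\le j\le l\}
\]
is the pattern algebra of an ordinal sum of antichains. For a tuple $\mathbf F=(F^0,\dots,F^r)$ of flags in $W$ we set
\[
\fu(\mathbf F):=\bigcap_{s=0}^r\fu(F^s),\qquad \Omega(\mathbf F):=u^{-\dim\fu(\mathbf F)}\,\Delta(\fu(\mathbf F)).
\]
In the next two propositions $F^0$ is a fixed flag, while $F^1,\dots,F^r$ run over flags of prescribed types.

\begin{prop}\label{prop:flags}
For given $r\ge1$ and given types of $F^0,\dots,F^r$ there is an integer $m$, independent of $q$, such that $H(m,q)$ implies $\sum_{\mathbf F}\Omega(\mathbf F)=0$.
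\end{prop}

\begin{proof}
Let $w=\dim W$, put $G^0:=F^0$, and fix flags $G^1,\dots,G^r$ of the prescribed types. For $\nu=(\nu_1,\dots,\nu_r)\in\End(W)^r$ define
\[
B_\nu:=\Bigl\{(a_0,\dots,a_r)\in\bigoplus_{s=0}^r\fu(G^s)\Bigm| \nu_sa_0=a_s\nu_s\text{ for }1\le s\le r\Bigr\},
\]
and let $b(\nu)$ be the codimension of $B_\nu$ in $\bigoplus_s\fu(G^s)$. Let $f_k$ be the sum of $u^{b(\nu)}\Delta(B_\nu)$ over all $\nu$ with $\sum_s\rank\nu_s=k$. The $f_k$ are $C$-bounded for a constant $C$ depending only on $r$ and $w$. Choose $d>2C+1$, and put $D:=\F_{q^d}$, $E:=D^\times$ and $m:=w+r(w+d)$.

Let $W_0:=W$. For $s\ge1$ let $W_s:=D\oplus W$, with the flag
\[
0\subseteq D\subseteq D\oplus G^s_1\subseteq D\oplus G^s_2\subseteq\dots\subseteq D\oplus W,
\]
whose algebra is $\fu(G^s)\oplus\Hom(W,D)$. Inside $\End(W_0\oplus\dots\oplus W_r)$ consider $J=A\oplus V$, where
\[
A:=\fu(G^0)\oplus\bigoplus_{s\ge1}\bigl(\fu(G^s)\oplus\Hom(W,D)\bigr),\qquad V:=\bigoplus_{s\ge1}\Hom(W_s,W_0).
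\]
This is a splitting. Moreover $J$ is the pattern algebra of a poset with $m$ elements, obtained by placing one ordinal sum of antichains below the disjoint union of $r$ others. So $H(m,q)$ gives $\Delta(J)=0$.

The group $E$ acts on $J$ through its action on all the copies of $D$. By means of the trace we identify $V^*$ with $\bigoplus_s\Hom(W_0,W_s)$. The fixed points of $E$ are the tuples $\nu\in\End(W)^r$. For such $\nu$, an element of $A$ with components $a_0$ and $a_s+a_s'$, where $a_s'\in\Hom(W,D)$, lies in $A_\nu$ if and only if $\nu_sa_0=a_s\nu_s$ and $a_s'\nu_s=0$ for all $s\ge1$. Hence $A_\nu$ has the splitting
\[
A_\nu=B_\nu\oplus\bigoplus_{s\ge1}\Hom(W/\im\nu_s,D),\qquad\text{and}\qquad c(\nu)=b(\nu)+d\sum_s\rank\nu_s .
\]
We apply Lemma~\ref{la:cong} first to $J$ and then to each $A_\nu$, and obtain
\[
0=\Delta(J)\equiv\sum_ku^{dk}f_k\pmod{q^d-1}.
\]
By Lemma~\ref{la:sep} we have $f_{rw}=0$.

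The sum $f_{rw}$ runs over the tuples of invertible maps. For these $B_\nu\cong\fu(\mathbf F)$, where $F^s=\nu_s^{-1}G^s$, and $b(\nu)+\dim\fu(\mathbf F)$ is constant. Every tuple $\mathbf F$ arises from the same number of tuples $\nu$. The claim follows.
\end{proof}

An \emph{intersection condition} on $\mathbf F$ is an equation $\dim(F^1_{j_1}\cap\dots\cap F^r_{j_r})=\tau$ with given $j_1,\dots,j_r$ and $\tau$. Since $W$ is a member of each flag, a condition need not involve all the flags.

\begin{prop}\label{prop:cond}
For given $r\ge1$, given types of $F^0,\dots,F^r$ and a given finite list of intersection conditions there is an integer $m$, independent of $q$, such that $H(m,q)$ implies $\sum\Omega(\mathbf F)=0$, where the sum runs over the tuples satisfying the conditions.
\end{prop}

\begin{proof}
We use induction on the number of conditions, for all types simultaneously. The empty list is covered by Proposition~\ref{prop:flags}. Let the last condition concern $X(\mathbf F):=F^1_{j_1}\cap\dots\cap F^r_{j_r}$, and call the other conditions \emph{old}. Let $f_k$ be the sum of $\Omega(\mathbf F)$ over the tuples which satisfy the old conditions and $\dim X(\mathbf F)=k$. We show that all $f_k$ vanish. They are $C$-bounded for a constant $C$ depending only on $r$ and $w=\dim W$. Choose a prime $d>\max(w,2C+1)$, and put $D:=\F_{q^d}$ and $E:=D^\times$.

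We extend each tuple $\mathbf F$ to a tuple $\widetilde{\mathbf F}$ of flags in $W\oplus D$. The flag $\widetilde F^0$ consists of the members of $F^0$, followed by $W\oplus D$. For $s\ge1$ the flag $\widetilde F^s$ is
\[
F^s_0\subseteq\dots\subseteq F^s_{j_s}\subseteq F^s_{j_s}\oplus D\subseteq F^s_{j_s+1}\oplus D\subseteq\dots\subseteq W\oplus D .
\]
To a member $F^s_i$ we associate the member $F^s_i$ of $\widetilde F^s$ if $i\le j_s$, and the member $F^s_i\oplus D$ otherwise. In each old condition replace the subspaces by the associated ones, and increase $\tau$ by $d$ if all of these contain $D$. We get a list of conditions which holds for $\widetilde{\mathbf F}$ if and only if the old conditions hold for $\mathbf F$. By induction there is an $m$, independent of $q$, such that $H(m,q)$ implies
\begin{equation}\label{eq:ext}
\sum_{\mathbf G}\Omega(\mathbf G)=0 .
\end{equation}
Here $G^0=\widetilde F^0$, and $G^1,\dots,G^r$ run over all flags in $W\oplus D$ which have the extended types and satisfy the new list.

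The group $E$ acts on $W\oplus D$, trivially on $W$. It permutes the tuples $\mathbf G$ and preserves $\Omega$. Let $\zeta\in E\setminus\F_q^\times$. As $d$ is prime, $D$ is a non-trivial irreducible module for the $p'$-group $\langle\zeta\rangle$. So every $\zeta$-stable subspace has the form $W'$ or $W'\oplus D$ with $W'\subseteq W$, and is $E$-stable. Consequently a tuple which is not fixed by $E$ has its stabilizer inside $\F_q^\times$, and the length of its orbit is divisible by $[d]$. Since $d>w$, the dimension of a stable subspace decides whether it contains $D$. Hence the fixed tuples are exactly the $\widetilde{\mathbf F}$, with $\mathbf F$ satisfying the old conditions.

An element $a$ of $\fu(\widetilde F^0)$ has its image in $W$. For $s\ge1$ such an element lies in $\fu(\widetilde F^s)$ if and only if $a|_W\in\fu(F^s)$ and $aD\subseteq F^s_{j_s}$. So we have the splitting
\[
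\fu(\widetilde{\mathbf F})=\fu(\mathbf F)\oplus\Hom(D,X(\mathbf F)),
\]
and Lemma~\ref{la:cong} gives $\Omega(\widetilde{\mathbf F})\equiv u^{-d\dim X(\mathbf F)}\Omega(\mathbf F)$ modulo $q^d-1$. Therefore \eqref{eq:ext} yields $\sum_ku^{-dk}f_k\equiv0\pmod{[d]}$, and Lemma~\ref{la:sep} applies.
\end{proof}

\subsection{Group algebras}
Let $\pi$ be a finite $p$-group with $k(\pi)$ conjugacy classes, and let $I$ be the augmentation ideal of $\F_q\pi$. The Bogomolov multiplier $B_0(\pi)$ is the group of classes in $H^2(\pi,\mathbb Q/\Z)$ which vanish on all abelian subgroups. We use the following result.

\begin{thm}[\cite{GJJ}]\label{thm:gjj}
The abelianization of $1+I$ has order $q^{k(\pi)-1}|B_0(\pi)|$.
\end{thm}

The orbits of size one are the linear forms on $I$ that vanish on all $xy-yx$, and there are $q^{k(\pi)-1}$ of these. For every prime $p$ there is a $p$-group with $B_0(\pi)\ne1$, by Saltman \cite{Sal} and Bogomolov \cite{Bog}. We fix such a group $\pi$ and put $N:=|\pi|$. Then, for every power $q$ of $p$,
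\begin{equation}\label{eq:const}
\text{the constant term of }\Delta(I)\text{ is positive.}
\end{equation}

Let $H$ be the regular $\F_q\pi$-module and let $W:=H^3$. For $1\le i\le3$, for $1\le i<j\le3$ and for $g\in\pi$ consider the subspaces
\[
X_i:=\{x\in W\mid x_i=0\},\qquad X_{ij}^g:=\{x\in W\mid x_j=gx_i\}.
\]
There are $r:=3+3N$ of them, all of dimension $2N$. We call this the \emph{standard configuration}. For all $i<j$ and $g,h\in\pi$ it satisfies:
\begin{enumerate}
\item[(1)] $X_1\cap X_2\cap X_3=0$;
\item[(2)] the spaces $X_i\cap X_j\cap X_{ij}^g$, $X_i\cap X_{ij}^g$ and $X_j\cap X_{ij}^g$ have dimension $N$;
\item[(3)] $X_{12}^g\cap X_{23}^h\cap X_{13}^{hg}$ has dimension $N$;
\item[(4)] $X_3\cap\bigcap_{g\in\pi}X_{12}^g$ has dimension $1$.
\end{enumerate}

\begin{lem}\label{la:config}
Every family of $2N$-dimensional subspaces $X_i$, $X_{ij}^g$ of a $3N$-dimensional space $W$ which satisfies (1)--(4) is isomorphic to the standard configuration. The endomorphisms of $W$ that preserve all its members form a ring isomorphic to $\F_q\pi$.
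\end{lem}

\begin{proof}
By (1) we can identify $W$ with $H_1\oplus H_2\oplus H_3$, where $H_i=W/X_i$, so that $X_i$ is given by $x_i=0$. By (2) the space $X_{ij}^g$ contains the third summand, and is given by $x_j=\rho_{ij}^gx_i$ for an isomorphism $\rho_{ij}^g:H_i\to H_j$. Condition (3) says that $\rho_{23}^h\rho_{12}^g=\rho_{13}^{hg}$. We identify the three spaces $H_i$ by means of $\rho_{12}^1$ and $\rho_{23}^1$. Putting $h=1$ or $g=1$ shows that $\rho_{12}^g=\rho_{13}^g=\rho_{23}^g$, and then $g\mapsto\rho_{12}^g$ is a representation of $\pi$. By (4) its space of fixed points, which is its socle, has dimension one. So it embeds in the injective hull of the trivial module, which is the regular module. Since its dimension is $N$, it is the regular module.

An endomorphism that preserves the $X_i$ preserves the three summands. It preserves the $X_{ij}^g$ as well if and only if its three components are equal and commute with $\pi$. Finally $\End_\pi(H)\cong\F_q\pi$.
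\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
Let $F^0,\dots,F^r$ be complete flags in a space $W$ of dimension $3N$. We label the subspaces $F^1_{2N},\dots,F^r_{2N}$ as $X_i$ and $X_{ij}^g$, and impose the intersection conditions (1)--(4). Let $m_0$ be the integer given by Proposition~\ref{prop:cond}. It depends only on $\pi$. If $H(m_0,q)$ holds, then
\begin{equation}\label{eq:final}
\sum_{\mathbf F}u^{-\dim\fu(\mathbf F)}\Delta(\fu(\mathbf F))=0,
\end{equation}
where $\mathbf F$ runs over the tuples satisfying (1)--(4), with $F^0$ fixed.

The elements of $\fu(\mathbf F)$ are nilpotent and preserve the configuration. By Lemma~\ref{la:config} they lie in the radical of a local ring $R\cong\F_q\pi$. Hence $\dim\fu(\mathbf F)\le\dim I$, and $\fu(\mathbf F)\cong I$ if equality holds. Equality does occur. Indeed, start from the standard configuration. Choose composition series of the $R$-module $W$, one through each of the $r$ subspaces and one more for $F^0$. The radical of $R$ annihilates their factors, which have dimension one. After a change of basis $F^0$ is the fixed flag.

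So the coefficient of $t^{-\dim I}$ in \eqref{eq:final} is a positive multiple of the constant term of $\Delta(I)$. This contradicts \eqref{eq:const}. Therefore $H(m_0,q)$ is false for every power $q$ of $p$.
\end{proof}

\section{Families indexed by antichains}\label{sec:antichain}

The positive roots of type $A_{n-1}$ are the pairs $(x,y)$ with $1\le x<y\le n$, and $(x,y)$ lies below $(x',y')$ if $x'\le x$ and $y\le y'$. For an antichain $\Sigma$ let $J_\Sigma$ be the quotient of $\fu_n$ by the ideal spanned by the $e_{xy}$ with $(x,y)\notin w(\Sigma)$. The elements $e_\alpha$, $\alpha\in\Sigma$, annihilate $J_\Sigma$ on both sides. The family $\Irr(U_n)_\Sigma$ consists of the characters of $1+J_\Sigma$ that are non-trivial on each of the groups $1+\F_qe_\alpha$, $\alpha\in\Sigma$, see \cite[Section~5]{HLM}. Likewise $\Orb(U_n)_\Sigma$ consists of the orbits in $J_\Sigma^*$ that are non-zero on each of these $e_\alpha$.

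For a single root, the family is described in \cite[Section~7]{HLM} by the characters of a smaller unitriangular group. We show that longer antichains lead to all permutation posets.

\begin{prop}\label{prop:antichain}
For every permutation $\sigma$ of $\{1,\dots,m\}$ there are integers $n$ and $\kappa$ and an antichain $\Sigma$ of type $A_{n-1}$, all independent of $q$, such that
\begin{align*}
\Irr(U_n)_\Sigma(t)&=(q-1)^{|\Sigma|}\,t^\kappa\cdot\Irr(1+\fu_{P_\sigma})(t),\\
\Orb(U_n)_\Sigma(t)&=(q-1)^{|\Sigma|}\,t^\kappa\cdot\Orb(\fu_{P_\sigma})(t).
\end{align*}
\end{prop}

\begin{proof}
We construct $\Sigma$ with a queue of consecutive integers, each of which carries a label $b(x)\in\{1,\dots,m\}$. Initially the queue is empty. Every move appends the smallest positive integer $y$ that has not been used, and there are two kinds of moves.
\begin{itemize}
\item An \emph{insertion} gives $y$ the smallest label that has not been used.
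\item A \emph{rotation} removes the first entry $i$ of the queue, and sets $b(y):=b(i)$ and $h(i):=y$.
\end{itemize}
Rotations permute the sequence of labels cyclically. So by rotating first we can insert each new label at any place in the cyclic order, and we can reach the sequence of labels $\sigma(1),\dots,\sigma(m)$. We finish with $m$ further rotations, which leave this sequence unchanged.

Let $s$ be the total number of rotations and put $n:=s+m$. The final queue is $s+1,\dots,n$. The function $h$ is strictly increasing on $\{1,\dots,s\}$, with $h(i)>i$ and $h(s)=n$. Moreover:
\begin{enumerate}
\item[(i)] If $i<x<h(i)$, then $b(x)\ne b(i)=b(h(i))$, since $i$ and $x$ were in the queue together.
\item[(ii)] If $y$ is not among $h(1),\dots,h(s)$, then $b(x)<b(y)$ for all $x<y$.
\end{enumerate}
Let $\Sigma:=\{(i,h(i))\mid1\le i\le s\}$. This is an antichain. If we put $h(x):=n$ for $x>s$, then $w(\Sigma)=\{(x,y)\mid x<y\le h(x)\}$.

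For $0\le i\le s$ let $J_i\subseteq J_\Sigma$ be spanned by the $e_{xy}$ with $(x,y)\in w(\Sigma)$ and $x>i$, omitting those for which $y\in\{h(1),\dots,h(i)\}$ and $b(x)>b(y)$. Then $J_0=J_\Sigma$. Suppose that $1\le i\le s$ and that $J_{i-1}$ is a subalgebra. It has the splitting $A\oplus V$, where $V$ is spanned by the basis elements in row $i$ and $A$ by the others. Here $AV=0$. By (i) and (ii), the space $V$ has the basis
\[
\{e_{i,h(i)}\}\cup\{e_{iy}\mid y\in Y\},\qquad Y:=\{y\mid i<y<h(i),\ b(y)>b(i)\}.
\]
The algebra $A$ contains $e_{y,h(i)}$ for all $y$ with $i<y<h(i)$.

For $\gamma\in\F_q^\times$ let $\nu_\gamma\in V^*$ take the value $\gamma$ on $e_{i,h(i)}$ and vanish on the other basis elements. An element of $A$ lies in $A_{\nu_\gamma}$ if and only if its entries in the positions $(y,h(i))$, $y\in Y$, are zero. Hence $A_{\nu_\gamma}=J_i$, so that $J_i$ is a subalgebra, and $c(\nu_\gamma)=|Y|$. The orbit of $\nu_\gamma$ has $q^{|Y|}$ elements, so it consists of all forms with the value $\gamma$ on $e_{i,h(i)}$.

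By Lemma~\ref{la:red}(b), the characters of $1+J_{i-1}$ which are non-trivial at $e_{i,h(i)}$ therefore correspond to $q-1$ copies of $\Irr(1+J_i)$, with $e$ increased by $|Y|$. The correspondence preserves non-triviality at $e_{j,h(j)}$ for $j>i$. The same statements hold for orbits.

After $s$ steps we arrive at $J_s$. By (i) and (ii) it is spanned by the $e_{xy}$ with $s<x<y\le n$ and $b(x)<b(y)$. As $b(s+x)=\sigma(x)$, we have $J_s\cong\fu_{P_\sigma}$.
\end{proof}

\section{Diagonal automorphisms}\label{sec:diag}

\noindent\emph{In this section $q>2$.}

\medskip

Let $P$ be a poset and let $\cP$ be a partition of its elements into blocks. Let $T_\cP$ be the group of diagonal matrices which are constant on each block, and write $\Delta(P;\cP):=\Delta^{T_\cP}(\fu_P)$. Since $q>2$, the fixed points of $T_\cP$ in $\fu_P$ are spanned by the $e_{xy}$ with $x$ and $y$ in the same block.

Let $c$ be a maximal element of $P$ and let $x\prec c$. We obtain $P[x,c]$ from $P\setminus\{c\}$ by deleting the relations $x\prec y$ with $y\prec c$. Let $\kappa(x,c)$ be the number of these relations.

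\begin{lem}\label{la:column}
Let $c$ be maximal in $P$, and suppose that its block is $B\cup\{c\}$, where $B$ is a possibly empty chain below $c$. Let $\cP'$ be the partition induced on $P\setminus\{c\}$. Then each $P[x,c]$, $x\in B$, is a poset, and
\[
\Delta(P;\cP)=\Delta(P\setminus\{c\};\cP')+(q-1)\sum_{x\in B}t^{\kappa(x,c)}\Delta(P[x,c];\cP').
\]
\end{lem}

\begin{proof}
We use the splitting with $A=\fu_{P\setminus\{c\}}$ and with $V$ spanned by the $e_{yc}$, $y\prec c$. The forms on $V$ fixed by $T_\cP$ are the combinations of the coordinate forms $e_{xc}^*$ with $x\in B$. Under $1+A^{T_\cP}$ the lowest non-zero coordinate of such a form is invariant, and all higher coordinates can be cleared. So the orbits are represented by $0$ and the forms $\nu=\gamma e_{xc}^*$ with $x\in B$ and $\gamma\in\F_q^\times$. For the latter, $A_\nu$ is defined by the vanishing of the entries $(x,y)$ with $y\prec c$, so $A_\nu=\fu_{P[x,c]}$. Now apply Lemma~\ref{la:coprime}(a).
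\end{proof}

\begin{lem}\label{la:triple}
Let $a\prec b\prec c$ in $P$. Suppose that $c$ is maximal in $P$ and that $b$ is maximal in $P[b,c]$. Fix a partition of $P\setminus\{a,b,c\}$, and suppose that $\Delta(P;\cP)=0$ for each of the five partitions $\cP$ obtained by adding a partition of $\{a,b,c\}$. Then $\Delta(P';\cP')=0$, where $P':=P[b,c][a,b]$ and $\cP'$ is obtained by adding the block $\{a\}$.
\end{lem}

\begin{proof}
We display only the blocks inside $\{a,b,c\}$, separated by bars. Put $P_0:=P\setminus\{c\}$, $P_a:=P[a,c]$ and $P_b:=P[b,c]$, and let $\lambda_x:=(q-1)t^{\kappa(x,c)}$. By Lemma~\ref{la:column},
\begin{align*}
\Delta(P;abc)&=\Delta(P_0;ab)+\lambda_a\Delta(P_a;ab)+\lambda_b\Delta(P_b;ab),\\
\Delta(P;ab|c)&=\Delta(P_0;ab),\\
\Delta(P;ac|b)&=\Delta(P_0;a|b)+\lambda_a\Delta(P_a;a|b),\\
\Delta(P;bc|a)&=\Delta(P_0;a|b)+\lambda_b\Delta(P_b;a|b),\\
\Delta(P;a|b|c)&=\Delta(P_0;a|b).
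\end{align*}
In $P_a$ the elements $a$ and $b$ are incomparable, so $\Delta(P_a;ab)=\Delta(P_a;a|b)$ by Lemma~\ref{la:coprime}(c). The five left hand sides vanish, and it follows that $\Delta(P_b;ab)=\Delta(P_b;a|b)=0$. By Lemma~\ref{la:column}, applied to the maximal element $b$ of $P_b$, the difference of these two polynomials is a non-zero multiple of $\Delta(P';\cP')$.
\end{proof}

\begin{prop}\label{prop:diag}
For every $m$ there is an integer $n$, independent of $q$, with the following property. If $\Delta^{T_\cP}(\fu_n)=0$ for all partitions $\cP$ of $\{1,\dots,n\}$, then $\Delta(\fu_{P_\sigma})=0$ for all permutations $\sigma$ of $\{1,\dots,m\}$.
\end{prop}

\begin{proof}
For $1\le i\le m\le j<2m$ let the $d_{ij}$ be distinct positive powers of $2m^2+1$. We start from a chain $z_1<\dots<z_{2m}$, called the \emph{core}. For each pair $(i,j)$ we insert $d_{ij}$ triples $(a,b,c)$, said to be of \emph{type} $(i,j)$, with
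\[
z_i<a<z_{i+1},\qquad z_j<b<z_{j+1},\qquad z_{2m}<c .
\]
We do this in such a way that all elements $a$ precede all elements $b$. Let $n$ be the number of elements of the resulting chain.

We remove the elements $b$ and $c$ one triple at a time, always choosing the triple whose element $c$ is last. At each stage we consider the partitions in which the core is a block, the elements $a$ of the triples already treated are blocks, and every other block lies in one triple. We claim that at each stage:
\begin{itemize}
\item $\Delta$ vanishes for all these partitions;
\item if $x$ is not the element $a$ of a treated triple, then $x\prec y$ for all remaining $y>x$;
\item the element $a$ of a treated triple of type $(i,j)$ lies below $z_l$ if and only if $l>j$.
\end{itemize}
This holds at the start by assumption. Let $(a,b,c)$ be the next triple. Then $a\prec b\prec c$, and $c$ is maximal. No $y>b$ is the first element of a triple, so every remaining $y$ with $b<y<c$ satisfies $y\prec c$. Thus $b$ is maximal in $P[b,c]$, and Lemma~\ref{la:triple} applies. Apart from removing $b$ and $c$, the passage to $P'$ only deletes the relations $a\prec y$ with $y\prec b$. This proves the claim.

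At the end we have a poset $Q$, made up of the core and the elements $a$, with $\Delta^S(\fu_Q)=0$. Here $S=T_\cP$, where $\cP$ consists of the core and of singletons. Let $V$ be spanned by the $e_{xy}\in\fu_Q$ with $x<z_{m+1}\le y$, and let $A$ be spanned by the other matrix units of $\fu_Q$. This is a splitting, and $A^S\cong\fu_m\oplus\fu_m$. None of the elements $a$ lies below any of $z_1,\dots,z_m$. Hence $A=A^S\oplus M$, where $M$ is the ideal of $A$ spanned by the matrix units in the columns $a$, and $M^S=0$.

We identify $\nu\in(V^*)^S$ with the matrix $(\nu(e_{z_kz_l}))_{k\le m<l}$. Let $r_{ij}(\nu)$ be the rank of its submatrix with $k\le i$ and $l>j$. For $y\in A$ consider the equations $\nu(yv)=\nu(vy)$, where $v$ runs over the matrix units in $V$. If $v=e_{z_kz_l}$, the equation involves only the component of $y$ in $A^S$. If $v=e_{az_l}$, where $a$ has type $(i,j)$ and $l>j$, it reads
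\[
\sum_{k\le i}y_{z_ka}\,\nu(e_{z_kz_l})=0 .
\]
So $A_\nu=A_\nu^S\oplus(A_\nu\cap M)$, and $c(\nu)=c_0(\nu)+\sum d_{ij}r_{ij}(\nu)$, where $c_0(\nu)$ is the codimension of $A_\nu^S$ in $A^S$. By Lemma~\ref{la:coprime}(a) and (b),
\begin{equation}\label{eq:rook}
0=\sum_\nu t^{\sum d_{ij}r_{ij}(\nu)}\cdot t^{c_0(\nu)}\Delta(A_\nu^S),
\end{equation}
where $\nu$ runs over representatives of the orbits of $1+A^S\cong U_m\times U_m$.

By row and column operations, each orbit contains exactly one matrix with at most one non-zero entry in every row and every column. The ranks $r_{ij}$ determine the positions of these entries and are determined by them. We have $r_{ij}\le m$, and $t^{c_0(\nu)}\Delta(A_\nu^S)$ has degree at most $2m^2$. By the choice of the $d_{ij}$, terms of \eqref{eq:rook} with different sets of positions have no power of $t$ in common. There are $(q-1)^m$ matrices with the positions $(k,m+\sigma(k))$. For each of them $A_\nu^S$ consists of the pairs of strictly upper triangular matrices that are intertwined by a monomial matrix with underlying permutation $\sigma$, so $A_\nu^S\cong\fu_{P_\sigma}$. Hence $\Delta(\fu_{P_\sigma})=0$.
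\end{proof}

\section{Proof of Theorems \ref{thm:families} and \ref{thm:natural}}\label{sec:proofs}

Let $m_0$ be as in Theorem~\ref{thm:pattern}. Let $n_0$ be the largest of the integers $n$ given by Propositions~\ref{prop:antichain} and~\ref{prop:diag} for permutations of at most $m_0$ letters. It depends only on $p$. Let $q$ be a power of $p$, and choose such a permutation $\sigma$ with $\Delta(\fu_{P_\sigma})\ne0$ over $\F_q$.

\begin{proof}[Proof of Theorem~\ref{thm:families}]
By Proposition~\ref{prop:antichain} there are $n'\le n_0$ and an antichain $\Sigma$ with
\begin{equation}\label{eq:differ}
\Irr(U_{n'})_\Sigma(t)\ne\Orb(U_{n'})_\Sigma(t).
\end{equation}
Let $U$ be of type $A_{n-1}$, $B_n$, $C_n$ or $D_n$ with $n\ge n_0$. Its Dynkin diagram has a subdiagram of type $A_{n'-1}$, and we regard $\Sigma$ as a set of roots supported on it. All roots in $w(\Sigma)$ are then supported on this subdiagram. The quotient of $U$ by the unipotent radical of the corresponding parabolic subgroup is $U_{n'}$, and the corresponding quotient of $\fu$ is $\fu_{n'}$. So inflation identifies the families indexed by $\Sigma$ for $U_{n'}$ with those for $U$. This proves the first assertion.

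For the second, let $U=U_n$. Choose $\Sigma$ with $\Irr(U_n)_\Sigma(t)\ne\Orb(U_n)_\Sigma(t)$ such that $w(\Sigma)$ is minimal. The polynomial $\Delta(J_\Sigma)$ is the sum of the differences $\Irr(U_n)_{\Sigma'}(t)-\Orb(U_n)_{\Sigma'}(t)$ over the antichains $\Sigma'$ with $w(\Sigma')\subseteq w(\Sigma)$. Exactly one of these is non-zero, so $\Delta(J_\Sigma)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:natural}]
In each case we first choose $n'\le n_0$ and sets $\cX\subseteq\Irr(U_{n'})$ and $\cY\subseteq\Orb(U_{n'})$ with $\cX(t)\ne\cY(t)$. In case (a) we take the two families in \eqref{eq:differ}. In case (b) we take the fixed points of a group $T_\cP$ with $\Delta^{T_\cP}(\fu_{n'})\ne0$, which exists by Proposition~\ref{prop:diag}.

Let $k:=\lfloor n/n'\rfloor$, so that $k\ge n/(2n')$. Projection to the first $k$ diagonal blocks of size $n'$ makes $(U_{n'})^k$ a quotient of $U_n$. By inflation we regard $\cX^k$ and $\cY^k$ as sets of characters and orbits of $U_n$. In case (a) they are the families indexed by the union of $k$ translates of $\Sigma$. In case (b) let $S\le T$ consist of the matrices whose first $k$ diagonal blocks lie in $T_\cP$. The kernel of the projection contains no non-zero fixed point of $S$. So by Lemma~\ref{la:coprime}(b) the sets $\cX^k$ and $\cY^k$ are the sets of fixed points of $S$. In both cases the given bijection maps $\cY^k$ onto $\cX^k$.

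Choose a real number $t_0>1$ with $\cX(t_0)\ne\cY(t_0)$. As the bijection exists, neither set is empty. Let $\delta$ be the maximum of $|e(\chi_\cO)-e(\cO)|$ over $\cO\in\cY^k$. Comparing $\cX^k(t_0)=\cX(t_0)^k$ with $\cY^k(t_0)=\cY(t_0)^k$ term by term gives
\[
t_0^{-\delta}\le\bigl(\cX(t_0)/\cY(t_0)\bigr)^k\le t_0^{\delta}.
\]
Therefore
\[
\delta\ \ge\ \frac{|\log\cX(t_0)-\log\cY(t_0)|}{2n'\log t_0}\cdot n .
\]
We take for $c$ the smaller of the constants obtained in the two cases.
\end{proof}

\begin{rem}\label{rem:exist}
\rm The obstruction lies entirely in the degrees. A finite group has equally many orbits on a finite vector space and on its dual, so $|\Irr(1+J)|=|\Orb(J)|$ for every algebra $J$. Applying this to the algebras $J_\Sigma$ and using induction on $|w(\Sigma)|$, we get $|\Irr(U_n)_\Sigma|=|\Orb(U_n)_\Sigma|$ for all $\Sigma$. Similarly, by the results of Glauberman quoted in Section~\ref{sec:nota}, every subgroup $S\le T$ fixes exactly $|\Irr(U_n^S)|$ characters and the same number of orbits. So $\Irr(U_n)$ and $\Orb(U_n)$ are isomorphic $T$-sets. Thus bijections as in (a) and (b) of Theorem~\ref{thm:natural} exist for all $n$.
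\end{rem}

\end{document}
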